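# The Minkowski length in polynomial families of polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soprunov and Soprunova proved that the Minkowski length of the dilates $tP$ of a lattice polytope is eventually quasi-linear. We prove eventual quasi-polynomiality for every family of polytopes whose vertices or inequalities are rational functions of $t$. We also prove a multivariate version, polynomial bounds on the period and threshold for dilates, and polynomial-time computability in fixed dimension. Finally, we solve the three problems posed in their paper. In particular, "eventually" cannot be dropped, even for polygons.

## 1. Introduction

A *lattice zonotope* is a lattice point plus a Minkowski sum of lattice segments. Let $\succ$ denote lexicographic order. Every lattice zonotope has a unique *normal form*
$$Z=p+\sum_{j=1}^m\alpha_j[0,v_j],\tag{1}$$
where $p\in\mathbb Z^d$, the $v_j\succ0$ are distinct primitive vectors, the $\alpha_j$ are positive integers, and $(\alpha_1,v_1)\succ\dots\succ(\alpha_m,v_m)$. Indeed, $p$ is the lexicographically least point of $Z$, and the $\pm\alpha_jv_j$ are its edge vectors. The *length* $|Z|=\sum\alpha_j$ is additive under Minkowski sums.

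Let $P\subset\mathbb R^d$ be a rational polytope and $1\le n\le d$. The *$n$-th Minkowski length* $L_n(P)$ is the largest length of a lattice zonotope of dimension at most $n$ in $P$. We call the zonotopes attaining it *optimal* and denote their number by $N_n(P)$. Both quantities are $0$ if $P$ has no lattice point. Thus $L_1$ is the lattice diameter and $L=L_d$ is the Minkowski length. Put
$$\lambda_n(P)=\sup_{t\in\mathbb N}L_n(tP)/t,\qquad \lambda=\lambda_d.$$
An *eventual quasi-polynomial* (EQP) is a function that agrees with a quasi-polynomial for all large integers $t$.

### Previous results

For a lattice polytope $P$, Soprunov and Soprunova [SS2] proved that $L(kP)=k\lambda(P)$ for some $k$. The least such $k$ is the *period* of $P$. Their main theorem says that
$$L((t+k)P)=L(tP)+k\lambda(P)\tag{2}$$
for all large $t$. They give no bound on $k$ or on how large $t$ must be. They remark that the same proof applies to $L_n$. However, that proof uses superadditivity, which can fail for $n<d$ (see §7.3).

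They also ask three questions:

1. What is the supremum of $\lambda(P)-L(P)$? In the plane they give an example with gap $8/5$, and state an upper bound of $4$ which they expect can be improved.
2. Is $L(tP)$ quasi-linear for all $t\ge1$?
3. Is $L=L_1$ for all lattice simplices?

The known algorithms for $L(P)$ cover $d=2$ [SS1] and $d=3$ [BGSW]. They are polynomial in the number of lattice points of $P$, which can be exponential in the input size. See [G+] for a recent account and formulas for special polygons.

For $n=1$, Averkov, Brose, De Loera, Lopez-Campos and Torres [A+] proved that $L_1(P)$ is computable in polynomial time in fixed dimension. They also proved that $N_1(tP)$ is an EQP for lattice polytopes $P$.

### New results

Write $P(A,b)=\{x\in\mathbb R^d:Ax\le b\}$. Call $A\in\mathbb Z^{r\times d}$ *admissible* if $Ax\le0$ implies $x=0$. This holds whenever some $P(A,b)$ is nonempty and bounded, and it forces $A$ to have rank $d$. Throughout, $1\le n\le d$ is arbitrary.

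**Theorem 1 (polynomial families).** Let $P_t$ be nonempty polytopes, defined for large integers $t$. Suppose that $P_t=P(A(t),b(t))$ with entries in $\mathbb Z[t]$, or that $P_t$ is the convex hull of finitely many points of $\mathbb Q(t)^d$. Then $L_n(P_t)$ and $N_n(P_t)$ are EQPs. On each residue class of a suitable modulus, $\lambda_n(P_t)$ eventually agrees with a rational function of $t$.

For $P_t=tP$ we have $L_n(tP)=O(t)$, so this gives eventual quasi-linearity for every $n$ and every rational $P$. In general, the facet normals and the optimal directions may both move with $t$.

The analogue with two polynomial parameters fails, because the segment $[0,(s,t)]$ has length $\gcd(s,t)$ (compare [BGW]). With fixed normals, however, any number of parameters is allowed. Call a function *piecewise quasi-linear* if it is affine on each part of a finite partition of its domain, where each part is the intersection of a rational polyhedron with a coset of a full-rank sublattice.

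**Theorem 2 (several parameters).** For admissible $A$, the function $b\mapsto L_n(P(A,b))$ is piecewise quasi-linear on $\mathbb Z^r$. For nonempty rational polytopes $P_1,\dots,P_s$, the function $L_n(t_1P_1+\dots+t_sP_s)$ is piecewise quasi-linear on $\mathbb Z_{\ge0}^s$.

**Theorem 3 (effectivity).** Fix $d$.

(a) Given a nonempty rational polytope $P\subset\mathbb R^d$, one can compute $L_n(P)$, $N_n(P)$, $\lambda_n(P)$ and an optimal zonotope (if one exists) in time polynomial in the binary input size.

(b) There is $c=c(d)$ with the following property. Let $P=P(A,b)$ be a lattice polytope, where $A$ and $b$ have integer entries of absolute value at most $H$, with $H\ge2$. Then its period $k$ is at most $H^c$, and (2) holds for all $t\ge H^c$.

**Theorem 4 (Question 2).** For $q\ge3$ let
$$O_q=\operatorname{conv}\{(0,0),(1,0),(q+1,1),(3,q),(2,q+1),(0,q+2),(-1,2),(-1,1)\}.$$
Then
$$L(tO_q)=\begin{cases}(q+3)t-1,&1\le t<q/2,\\ (q+3)t,&t\ge q/2.\end{cases}$$
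In every dimension $d\ge2$ there are lattice polytopes for which $L(tP)$ is not a quasi-polynomial.

The polygon $O_q$ has a description with $H=O(q^2)$. So the threshold in Theorem 3(b) must in general grow like a power of $H$.

**Theorem 5 (Questions 1 and 3).**

(a) The supremum of $\lambda(P)-L(P)$ over lattice polygons is exactly $4$, and it is not attained. In each dimension $d\ge3$ the supremum is infinite.

(b) Every lattice $d$-simplex satisfies $\lambda=\lambda_1$. However, for each $d\ge3$ the difference $L-L_1$ is unbounded on lattice $d$-simplices.

The obstacle to Theorems 1–3 is that the condition $Z\subseteq P$ contains products $\alpha_jv_j$ of unknowns. We show that in an optimal zonotope, either $\alpha_j=1$ or $v_j$ lies in a set $W(A)$ that does not depend on $b$. This set is Presburger definable, and its size is polylogarithmic in the entries of $A$. In a polynomial family, these two facts force its size to be bounded.

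### Tools

A *parametric Presburger family* $S_t\subseteq\mathbb Z^\kappa$ is one defined from inequalities $a(t)\cdot x\le b(t)$, with coefficients in $\mathbb Z[t]$, by Boolean operations and quantifiers over integer variables other than $t$. If $t$ does not occur, it is a *Presburger set*. We use four known results.

**(T1)** [BGW, Properties 1, 2 and 3b] Let $S_t$ be a parametric Presburger family, finite for large $t$. Then $|S_t|$ is an EQP, and $\{t:S_t\neq\emptyset\}$ is eventually periodic. For each $K$ there are $K$ vector functions with EQP coordinates that give distinct elements of $S_t$ whenever $|S_t|\ge K$.

**(T2)** A Presburger set is a Boolean combination of sets given by linear inequalities and congruences (Presburger). It is also a finite union of sets $g+\mathbb Z_{\ge0}g_1+\dots+\mathbb Z_{\ge0}g_s$ [GS].

**(T3)** In fixed dimension, integer linear programming [Le] and counting lattice points in rational polytopes [Ba] take polynomial time.

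**(T4)** [Sc, Theorem 17.1] If an integer system $Bz\le c$ in $\kappa$ unknowns has an integer solution, it has one with $\|z\|_\infty\le(\kappa+1)\Delta$. Here $\Delta$ is the largest absolute value of a minor of $(B\mid c)$.

## 2. The structure of optimal zonotopes

Let $A$ be admissible, with rows $a_1,\dots,a_r$. Absolute values, inequalities and positive parts $y^+=\max(y,0)$ of vectors are taken coordinatewise. The zonotope (1) lies in $P(A,b)$ if and only if
$$Ap+\sum_j\alpha_j(Av_j)^+\le b.$$
Set
$$M=3^d,\qquad C=2M,\qquad D=(d+1)^d,$$
$$\mathcal R=\{x/y:\ x,y\in\mathbb Z,\ |x|\le D,\ 1\le y\le D\}.$$

**Definition.** A nonzero $v\in\mathbb Z^d$ is *short* if no nonzero $u\in\mathbb Z^d$ satisfies $C|Au|\le|Av|$. Let $W(A)$ be the set of nonzero integer vectors that are linear combinations of at most $d$ short vectors with coefficients in $\mathcal R$.

**Proposition 6.** Every optimal zonotope in $P(A,b)$, written in normal form (1), satisfies the following.

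(i) $m\le M$.

(ii) There is $I\subseteq\{1,\dots,m\}$ with $|I|\le n$ such that each $v_j$ is a linear combination of the $v_i$, $i\in I$, with coefficients in $\mathcal R$.

(iii) If $\alpha_j\ge2$, then $v_j\in W(A)$.

Parts (i) and (ii) adapt the congruence arguments of [BGSW, SS2]. Part (iii) is the new ingredient.

*Proof.* Let $J$ be a set of $k$ indices and $\Pi_J=\sum_{j\in J}[0,v_j]$. No two distinct lattice points of $\Pi_J$ are congruent modulo $k+1$. Otherwise the segment joining them would have length at least $k+1$. Replacing the summand $\Pi_J$ by this segment would give a longer lattice zonotope inside $Z$.

Taking $k=2$ shows that the $v_j$ are distinct modulo $3$. This proves (i).

Let $e=\dim Z$ and $\Lambda=\mathbb Z^d\cap\operatorname{span}(v_1,\dots,v_m)$, and compute determinants in a basis of $\Lambda$. If $|J|=e$, then $\Pi_J$ contains at least $|\det(v_j)_{j\in J}|$ points of $\Lambda$. These are distinct modulo $(e+1)\Lambda$. So the determinant has absolute value at most $(e+1)^e\le D$. Put
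$$I=\{i:\ v_i\notin\operatorname{span}(v_1,\dots,v_{i-1})\}.$$
Then $|I|=e\le n$, and Cramer's rule gives
$$v_j=\sum_{i\in I,\ i\le j}\rho_{ji}v_i,\qquad\rho_{ji}\in\mathcal R.\tag{3}$$
This proves (ii).

Recall that $\alpha_1\ge\dots\ge\alpha_m$. By (3), part (iii) follows if $v_i$ is short whenever $i\in I$ and $\alpha_i\ge2$. Suppose instead that $C|Au|\le|Av_i|$ for some nonzero $u\in\mathbb Z^d$. Let $h=\lfloor\alpha_i/2\rfloor\ge\alpha_i/3$, and consider the lattice zonotope
$$Z'=p+\sum_{j<i}\alpha_j[0,v_j]+hv_i+[-Chu,Chu].$$
For each row $a$ of $A$,
$$h\,(av_i)+Ch\,|au|\le h\,(av_i+|av_i|)=2h\,(av_i)^+\le\alpha_i(av_i)^+.$$
Hence $\max_{Z'}a\le\max_Za$, and so $Z'\subseteq P(A,b)$. Since $i\in I$,
$$\dim Z'\le\dim\operatorname{span}(v_1,\dots,v_{i-1})+1\le n.$$
Finally,
$$|Z'|-|Z|\ge2Ch-\sum_{j\ge i}\alpha_j\ge\tfrac43M\alpha_i-M\alpha_i>0.$$
This contradicts optimality. ∎

## 3. There are few short vectors

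The next lemma uses a dyadic subdivision, as in the bound on vertices of integer hulls in [CHKM]. Scarf and Shallcross [ScS] proved a related polynomial bound for exactly shortest vectors. Implied constants in this section and the next depend only on $d$.

**Lemma 7.** Let $A\in\mathbb Z^{r\times d}$ be admissible with entries of absolute value at most $H$, where $H\ge2$. Then the vectors of $W(A)$ have entries $O(H^{d-1})$, and
$$|W(A)|=O\big((r\log H)^{d^2}\big).$$
For fixed $d$, the set $W(A)$ can be listed in polynomial time.

*Proof.* It suffices to show that the short vectors have entries $O(H^{d-1})$, number $O((r\log H)^d)$, and can be listed in polynomial time.

*Size.* Let $v$ be short. Choose signs $\epsilon_i=\pm1$ with $\epsilon_ia_iv\ge0$. The cone $\{x:\epsilon_ia_ix\ge0\text{ for all }i\}$ is pointed. Its extreme rays have integer generators whose entries are, up to sign, $(d-1)\times(d-1)$ minors of $A$.

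By Carathéodory's theorem, $v=\sum\gamma_ku_k$ with at most $d$ such generators $u_k$ and with $\gamma_k\ge0$. Then $|Av|=\sum\gamma_k|Au_k|$, so shortness forces $\gamma_k<C$. Thus $v$ lies in
$$X=\{x\in\mathbb Z^d:\ \|x\|_\infty\le C\,d!\,H^{d-1}\}.$$

*Number.* Define the *type* $\tau\in\mathbb Z^r$ of $x\in X$ by $\tau_i=0$ if $a_ix=0$, and $\tau_i=\pm2^j$ if $2^j\le\pm a_ix<2^{j+1}$. The type is determined by the position of $x$ relative to $O(r\log H)$ hyperplanes of the form $a_ix=0$ or $a_ix=\pm2^j$. Their arrangement has $O((r\log H)^d)$ faces, which bounds the number of types.

Suppose a short vector $v$ has type $\tau$. On the subspace $E=\{x:a_ix=0\text{ whenever }\tau_i=0\}$, consider the norm
$$\|x\|_\tau=\max_{\tau_i\ne0}|a_ix|/|\tau_i|.$$
A nonzero lattice vector $u\in E$ with $\|u\|_\tau\le1/C$ would satisfy $C|Au|\le|\tau|\le|Av|$, which is impossible. So the vectors of type $\tau$ have mutual distances greater than $1/C$. They lie in the ball of radius $2$ in $E$. Comparing volumes, there are at most $(4C+1)^d$ of them.

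*Listing.* Build the list of occurring types one row at a time. Test each of the $O(\log H)$ extensions of a partial type by (T3). At each stage there are at most as many occurring partial types as full types.

For each type, list its vectors in lexicographic order, stopping after $(4C+1)^d$ of them, and test each for shortness. Each listing step and each test requires $O(1)$ integer programs in $d$ variables. By the preceding count, no short vector is missed. ∎

## 4. Linearization

Let $\kappa=d+M(d+1)$. Encode a normal form with $m\le M$ by the vector $z=(p,\alpha_1,v_1,\dots,\alpha_M,v_M)\in\mathbb Z^\kappa$, padded with zeros. Write $\sigma(z)=\sum\alpha_j$.

Let $F(A,b)$ be the set of $z\in\mathbb Z^\kappa$ that satisfy the following for some $0\le m\le M$.

- **(F1)** For $j>m$, $(\alpha_j,v_j)=0$. For $j\le m$, $\alpha_j\ge1$ and the $v_j\succ0$ are distinct. Moreover $(\alpha_1,v_1)\succ\dots\succ(\alpha_m,v_m)$.
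- **(F2)** Condition (ii) of Proposition 6 holds.
- **(F3)** For each $j\le m$, either $\alpha_j=1$, or $\alpha_j\ge2$ and $v_j=w$ for some $w\in W(A)$.
- **(F4)** $A\big(p+\sum_{j\in J}\alpha_jv_j\big)\le b$ for all $J\subseteq\{1,\dots,m\}$.

We do not require the $v_j$ to be primitive.

**Proposition 8.** The maximizers of $\sigma$ on $F(A,b)$ are exactly the codes of the optimal zonotopes in $P(A,b)$.

*Proof.* If $P(A,b)$ has no lattice point, both sets are empty. Otherwise, each $z\in F(A,b)$ defines a lattice zonotope in $P(A,b)$, which has dimension at most $n$ by (F2). Its length is $\sum\alpha_j\gcd(v_j)\ge\sigma(z)$. Hence $\sigma(z)\le L_n(P(A,b))$.

Equality forces $v_1,\dots,v_m$ to be primitive, so that $z$ is the code of an optimal zonotope. Conversely, every optimal zonotope has its code in $F(A,b)$ by Proposition 6. ∎

A *case* is a choice of $m$ and, for each $j\le m$, of one of the $1+|W(A)|$ alternatives in (F3). Different cases give disjoint subsets of $F(A,b)$.

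Within a case, each product $\alpha_jv_j$ equals either $v_j$ or $\alpha_jw$ with $w$ fixed. So (F4) is linear in $(z,b)$. Conditions (F1) and (F2) are Boolean combinations of linear inequalities that depend only on $d$, $n$ and $m$. We conclude:

> **(★)** There are $O((1+|W(A)|)^M)$ cases. Each is described by a disjunction of $O(1)$ systems of linear inequalities in $(z,b)$. Up to sign, the coefficients are bounded integers or entries of $A$, $w$ or $Aw$, with $w\in W(A)$.

**Proposition 9.** Let $P=P(A,b)$ be nonempty. Then $\lambda_n(P)$ is the largest value of the linear programs
$$\max\Big\{\sum_{j=1}^h\alpha_j:\ p\in\mathbb R^d,\ \alpha\in\mathbb R_{\ge0}^h,\ Ap+\sum_j\alpha_j(Aw_j)^+\le b\Big\},\tag{4}$$
where $0\le h\le M$ and $w_1,\dots,w_h\in W(A)$ span a space of dimension at most $n$. If $k$ is a common denominator of the coordinates of a vertex attaining this value, then $L_n(kP)=k\lambda_n(P)$.

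*Proof.* The feasible regions are nonempty rational polytopes. Let $\mu$ be the largest value. Scaling a vertex that attains $\mu$ by $k$ gives $L_n(kP)\ge k\mu$.

Conversely, take an optimal zonotope in $sP=P(A,sb)$ and delete the summands with $\alpha_j=1$. Proposition 6 gives $L_n(sP)\le s\mu+M$. This bound also holds when $sP$ has no lattice point. Dilating a zonotope gives $jL_n(sP)\le L_n(jsP)\le js\mu+M$. Letting $j\to\infty$, we get $L_n(sP)\le s\mu$. ∎

## 5. Proofs of Theorems 1–3

### Proof of Theorem 1

Suppose first that $P_t$ is given as a convex hull. Apply Fourier–Motzkin elimination over $\mathbb Q(t)$, ordered by eventual sign. Only finitely many signs are consulted, so the resulting inequalities describe $P_t$ for all large $t$. After clearing denominators, we may therefore assume $P_t=P(A(t),b(t))$. The matrix $A(t)$ is admissible for large $t$.

Shortness of $v$ is expressed by the formula
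$$v\ne0\ \wedge\ \forall u\ \Big(u=0\ \vee\ \bigvee_i\ C|a_i(t)u|>|a_i(t)v|\Big).$$
The absolute values can be removed by case distinctions. Since $\mathcal R$ is a fixed finite set, $W_t=W(A(t))$ is a parametric Presburger family.

By Lemma 7, $|W_t|=O((\log t)^{d^2})$. By (T1), $|W_t|$ is an EQP. Its constituents must therefore be constant. By (T1) again, there is a modulus such that on each residue class, for large $t$,
$$W_t=\{w_1(t),\dots,w_K(t)\}\qquad\text{with }w_i\in\mathbb Q[t]^d.$$

Fix one class. Substitute these polynomials into (★) and clear denominators. This gives a parametric Presburger family $F_t$ that equals $F(A(t),b(t))$ for large $t$ in the class. The set
$$G_t=\{z\in F_t:\ \forall z'\,(z'\in F_t\Rightarrow\sigma(z')\le\sigma(z))\}$$
is again a parametric Presburger family. We may add to its definition that $t$ is large and lies in the class.

For these $t$, Proposition 8 gives $N_n(P_t)=|G_t|$. It also gives $L_n(P_t)=\sigma(z)$ for any $z\in G_t$, while $L_n(P_t)=0$ if $G_t$ is empty. By (T1), both functions agree with EQPs on the class. There are finitely many classes, so both functions are EQPs.

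For $\lambda_n$, apply Proposition 9 on the same class. The signs of finitely many rational functions of $t$ determine the following data:

- the signs of the entries of $A(t)w_i(t)$;
- the ranks of the tuples of vectors $w_i(t)$;
- which square subsystems of (4) define vertices;
- which of these vertices has the largest value.

All these signs are eventually constant. So one vertex, with coordinates in $\mathbb Q(t)$, eventually attains $\lambda_n(P_t)$. ∎

### Proof of Theorem 2

For fixed $A$, the set $W(A)$ is finite. By (★) and Proposition 8, the graph $\Gamma\subset\mathbb Z^{r+1}$ of $b\mapsto L_n(P(A,b))$ is a Presburger set. By (T2), write it as a finite union of sets $g+\sum_i\mathbb Z_{\ge0}g_i$.

In each of these sets, the rational span of the $g_i$ does not contain $(0,\dots,0,1)$. Otherwise two points of $\Gamma$ would lie over the same $b$. So on each set, the last coordinate is an affine function of $b$.

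The projections of these sets cover $\mathbb Z^r$. By (T2), they are Boolean combinations of finitely many inequalities and congruences. Partition $\mathbb Z^r$ by the truth values of the inequalities and by residues modulo a common modulus. This proves the first assertion.

For the second, let the rows of $A$ be outer facet normals of $P_1+\dots+P_s+[0,1]^d$. Scale them so that they and the numbers $(b_j)_i=\max_{P_j}a_i$ are integral. The normal fan of this sum refines that of every $\sum t_jP_j$ with $t_j\geq 0$. Hence $\sum t_jP_j=P(A,\sum t_jb_j)$, and we can pull back the partition. ∎

### Proof of Theorem 3

(a) In fixed dimension, vertex and inequality descriptions can be converted into each other in polynomial time. So let $P=P(A,b)$ with $A,b$ integral. List $W(A)$ by Lemma 7.

By (★), maximizing $\sigma$ over $F(A,b)$ amounts to polynomially many integer programs in $\kappa$ variables. By (T3) and Proposition 8, this gives $L_n(P)$ and an optimal zonotope.

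To compute $N_n(P)$, add the equation $\sigma(z)=L_n(P)$. Count the solutions in each case by (T3), using inclusion–exclusion over its $O(1)$ systems, and sum over the cases. Finally, Proposition 9 gives $\lambda_n(P)$ from polynomially many linear programs.

(b) Take $n=d$ and write $\lambda=\lambda(P)$. By Lemma 7, the programs (4) have coefficients of size $H^{O(1)}$. They have at most $d+M$ variables. Cramer's rule and Proposition 9 give $k,\lambda\le H^{O(1)}$.

Fix $1\le s\le k$, and consider the integers
$$\ell_j=L((s+jk)P)-jk\lambda,\qquad j\ge0.$$
As in [SS2], they lie in $[0,s\lambda]$, and they are nondecreasing because $L$ is superadditive. Let $\ell$ be their maximum. Then $\ell_j=\ell$ if and only if some $z$ satisfies
$$j\ge0,\qquad z\in F(A,(s+jk)b),\qquad\sigma(z)\ge jk\lambda+\ell.$$

By (★), this is a disjunction of integer linear systems in the $\kappa+1$ unknowns $(z,j)$, with coefficients of size $H^{O(1)}$. One of the systems is solvable. By (T4), it has a solution with $j\le H^{O(1)}$. The sequence is constant from that index on. Hence (2) holds for all $t\ge H^{O(1)}$. ∎

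## 6. Proof of Theorem 4

The linear forms
$$f_1=(q-1)(x+y),\qquad f_2=x-qy,\qquad f_3=y-qx$$
sum to zero. Their maxima on $O_q$ are $(q-1)(q+3)$, $1$ and $q+2$, with total $q(q+3)$. The maximum of $f_1$ is attained exactly on the edge $[(2,q+1),(3,q)]$.

Let $\nu(v)=\sum_if_i(v)^+=\max_i|f_i(v)|$. Suppose $v=(x,y)\in\mathbb Z^2$ has $\nu(v)\le q$. Then $(q-1)|x+y|\le q$ and $(q+1)|x-y|=|f_2(v)-f_3(v)|\le2q$. Hence $|x\pm y|\le1$. So every nonzero lattice vector has $\nu\ge q$, with equality exactly for $\pm e_1,\pm e_2$.

For a lattice zonotope $Z\subseteq tO_q$ in normal form, we obtain
$$q|Z|\le\sum_j\alpha_j\nu(v_j)=\sum_i\max_Zf_i\le tq(q+3).$$
Thus $|Z|\le(q+3)t$. Equality holds exactly when $Z$ is a possibly degenerate rectangle $[x_1,x_2]\times[y_1,y_2]$ with
$$x_2+y_2=(q+3)t,\qquad x_2-qy_1=t,\qquad y_2-qx_1=(q+2)t.$$
Writing $j=y_1\in\mathbb Z$, this rectangle is
$$R_j=[-j,\ t+qj]\times[j,\ (q+2)t-qj].$$

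Its upper right corner lies in $tO_q$ if and only if it lies on the edge where $f_1$ is maximal. This means $t\le qj\le2t$, which implies $0\le j\le t$.

For any $0\le j\le t$, both side lengths of $R_j$ are nonnegative. Its other three corners then lie on the $t$-th dilates of the segments
$$[(0,0),(-1,1)],\qquad[(1,0),(q+1,1)],\qquad[(0,q+2),(-1,2)].$$
Therefore $L(tO_q)=(q+3)t$ if and only if $[t,2t]$ contains a multiple of $q$. For $t\ge1$, this is equivalent to $t\ge q/2$.

Now let $1\le t<q/2$. Lower the top side of $R_1$ by one unit. The resulting rectangle has length $(q+3)t-1$, and three of its corners lie in $tO_q$ by the previous paragraph and convexity.

Its fourth corner has $x=t+q$ and lies on the line $x+y=(q+3)t-1$. This line contains the points
$$(0,q+2)+(t-1)(2,q+1)\qquad\text{and}\qquad(q+1,1)+(t-1)(3,q)$$
of $tO_q$. The corner lies between them, since $2t-2\le t+q\le q+3t-2$. This proves the formula.

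A quasi-polynomial that equals $(q+3)t$ for large $t$ equals it for all $t$. So $L(tO_q)$ is not a quasi-polynomial.

For $d>2$, use $O_q\times[0,1]^{d-2}$. The length $L$ is additive on products of lattice polytopes, because every segment projects nontrivially to at least one factor. ∎

## 7. Proof of Theorem 5

### 7.1. The planar gap approaches 4

For $q\ge3$, let $Q_q$ be the square with vertices $(1,0),(q+1,1),(q,q+1),(0,q)$. It contains $[\theta,q+1-\theta]^2$, where $\theta=q/(q+1)$. Hence
$$\lambda(tQ_q)\ge2t(q-1)+\frac{4t}{q+1}.$$
Take $q\ge4$ and $t=q-3$. We show that $L(tQ_q)\le2t(q-1)$. The gap is then at least $4-16/(q+1)$, which tends to $4$.

Put $S=t(q+1)$. Let $Z\subseteq tQ_q$ be a lattice zonotope with primitive generators $(\xi_i,\eta_i)$, listed with repetition. Write its bounding box as $[\mu_1,S-\mu_3]\times[\mu_2,S-\mu_4]$, with $\mu_i\in\mathbb Z$. The square $tQ_q$ is invariant under $(x,y)\mapsto(S-y,x)$, so we may assume that $\mu_1$ is the least $\mu_i$.

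With $\varepsilon=\sum_i(|\xi_i|+|\eta_i|-1)\ge0$, we have
$$|Z|=2S-(\mu_1+\mu_2+\mu_3+\mu_4+\varepsilon).$$
It suffices to show that the bracket is at least $4t$. This is clear if $\mu_1\ge t$, so assume $\mu_1\le t-1$.

The zonotope and its bounding box have the same center. Therefore
$$\min_Z(qx+y)-(q\mu_1+\mu_2)=\tfrac12\sum_i\big(q|\xi_i|+|\eta_i|-|q\xi_i+\eta_i|\big)\le\varepsilon.$$
For the inequality, note that the $i$-th contribution is $0$ if $\xi_i=0$, and is at most $|\eta_i|\le|\xi_i|+|\eta_i|-1$ otherwise.

Since $qx+y\ge qt$ on $tQ_q$, we get $\mu_2+\varepsilon\ge q(t-\mu_1)$. So the bracket is at least
$$3\mu_1+q(t-\mu_1)=3t+(q-3)(t-\mu_1)\ge4t,$$
as required.

### 7.2. The planar gap is less than 4

This bound is stated without proof in [SS2], so we give one. Let $P$ be a lattice polygon. We may assume $\lambda=\lambda(P)\ge4$.

By [SS1, Proposition 3.1], every lattice polygon has an optimal zonotope whose directions lie in a triple $v_1,v_2,v_3$, where $v_1,v_2$ is a lattice basis and $v_1+v_2+v_3=0$. Apply this to $kP$, where $k$ is the period, and divide by $k$. We obtain a rational zonotope
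$$Z=p+\sum_{i=1}^3\alpha_i[0,v_i]\subseteq P,\qquad\alpha_i\ge0,\qquad\sum\alpha_i=\lambda.$$

Suppose some $\alpha_i>\lambda-1$. The length of a chord of $P$ parallel to $v_i$ is piecewise linear in its position, with breaks only at vertices. So some longest such chord ends at a vertex of $P$. Hence $L(P)\ge\lfloor\alpha_i\rfloor>\lambda-2$.

Now suppose all $\alpha_i\le\lambda-1$. Identify the lattice with $\{x\in\mathbb Z^3:\sum x_i=0\}$ so that $v_i=e_{i+1}-e_{i+2}$, with indices modulo $3$. In this plane, $Z$ is defined by $l_i\le x_i\le u_i$, where
$$l_i=p_i-\alpha_{i+1},\qquad u_i=p_i+\alpha_{i+2}.$$
We have $\sum u_i=\lambda=-\sum l_i$ and $u_i-l_i=\lambda-\alpha_i\ge1$.

Let $B=\lfloor\lambda\rfloor-3$, the least integer greater than $\lambda-4$. Put $\omega_i=\lfloor u_i\rfloor-\lceil l_i\rceil$. Then $\sum\lfloor u_i\rfloor\ge B$ and $\sum\lceil l_i\rceil\le-B$. For $i\ne j$ we also have $\omega_i+\omega_j>2\lambda-\alpha_i-\alpha_j-4\ge\lambda-4$. Thus
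$$\omega_i\ge0,\qquad\omega_i+\omega_j\ge B,\qquad\omega_1+\omega_2+\omega_3\ge2B.$$
These inequalities give $\sum_i(B-\omega_i)^+\le B$. So we can choose integers $\beta_i\ge(B-\omega_i)^+$ with sum $B$.

The intervals $[\lceil l_i\rceil+\beta_{i+1},\ \lfloor u_i\rfloor-\beta_{i+2}]$ are nonempty. Their left endpoints sum to at most $0$, and their right endpoints sum to at least $0$. Hence they contain integers $p_i'$ with sum $0$. The lattice zonotope $p'+\sum\beta_i[0,v_i]$ lies in $Z$, so $L(P)\ge B>\lambda-4$.

### 7.3. The gap in higher dimensions

The only lattice points of the Reeve tetrahedron $\Delta_q=\operatorname{conv}\{0,e_1,e_2,(1,1,q)\}$ are its vertices. They are affinely independent, so $L(\Delta_q)=1$.

The vertical fiber of $t\Delta_q$ over $(x,y)\in[0,t]^2$ is
$$q\max(0,x+y-t)\le z\le q\min(x,y).$$
Non-vertical lattice segments in $t\Delta_q$ have length at most $t$. So for $q\ge3$,
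$$L_1(2\Delta_q)=L_1(3\Delta_q)=q.$$
In particular, $\lambda(\Delta_q)\ge q/2$. Taking products with $[0,1]^{d-3}$ completes the proof of part (a).

Note also that $L_1(3\Delta_q)<L_1(\Delta_q)+L_1(2\Delta_q)$. This is the failure of superadditivity mentioned in the introduction.

### 7.4. Simplices

Write a lattice $d$-simplex as $T=\{x:a_ix\le b_i,\ 0\le i\le d\}$, with integer normals scaled so that $\sum a_i=0$. Put $\nu(v)=\sum_i(a_iv)^+$.

The map $x\mapsto(a_ix)_i$ is a rational isomorphism onto the hyperplane of coordinate sum zero. Hence a rational zonotope $\sum\alpha_j[0,v_j]$ has a rational translate in $T$ if and only if $\sum\alpha_j\nu(v_j)\le\sum b_i$. The best choice uses a single nonzero lattice vector that minimizes $\nu$. Thus $\lambda(T)=\lambda_1(T)$.

Finally, for $q\ge3$ let
$$T_q=\operatorname{conv}\{(0,0,0),(2q,2,0),(0,0,2),(-2,2q,2)\}.$$
Its slice at height $1$ is a lattice translate of $Q_q$, which contains $[1,q]^2$. So $L(T_q)\ge2q-2$.

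Lattice segments not contained in this slice have length at most $2$. A lattice segment of length at least $q+1$ in $Q_q\subset[0,q+1]^2$ would join opposite sides of that box, and hence opposite vertices of $Q_q$. But the diagonals have length $\gcd(q-1,q+1)\le2$. Thus $L_1(T_q)\le q$, and
$$L(T_q)-L_1(T_q)\ge q-2.$$
Taking a lattice pyramid of height one preserves $L_1$ and does not decrease $L$. This gives examples in every dimension $d\ge3$. ∎
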